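\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nd}{\nabla}
\newcommand{\aN}{\bm{\nabla}}
\newcommand{\aDe}{\bm{\Delta}}
\newcommand{\aR}{\bm{R}}
\newcommand{\aL}{\bm{L}}
\newcommand{\aRic}{\mathbf{Ric}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\J}{\mathsf{J}}

\begin{document}

\title[GJMS operators and the Lichnerowicz Laplacian]{GJMS operators, tractor
formulae, and the ambient Lichnerowicz Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Peterson proved that each GJMS operator $P_{2k}$, $k\geq2$, satisfies
$E_{CD}{}^{AB}D_AD_Bf=X_CX_DP_{2k}f$ for a strongly invariant operator $E$ given
by a polynomial formula in tractor calculus. We give a short proof of their
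theorem in all dimensions and signatures, including the critical order. We take
$E$ to be a power of the Lichnerowicz Laplacian of the ambient metric. The
identity then follows by commuting this Laplacian with the Hessian, and the
tractor formula follows by differentiating the equation for a harmonic extension.
This choice of $E$ is also formally self-adjoint.
\end{abstract}

\maketitle

\section{Introduction}

The operators $P_{2k}$ of Graham, Jenne, Mason and Sparling \cite{GJMS} are
conformally invariant operators with leading part $\Delta^k$. They exist for all
$k$ in odd dimensions $n$, and for $k\leq n/2$ in even dimensions. The first two
are the Yamabe and Paneitz operators, and the one of order $n$ controls the
conformal variation of Branson's $Q$-curvature. They are defined on the ambient
manifold of Fefferman and Graham \cite{FG}, and it takes some work to describe
them directly on the conformal manifold.

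Tractor calculus \cite{BEG,Goadv} provides a language for such a description.
Gover and Peterson \cite[Theorem 2.5]{GP} proved that
\begin{equation}\label{main}
E_{CD}{}^{AB}D_AD_Bf=X_CX_DP_{2k}f ,
\end{equation}
where $E$ is a polynomial in the basic tractor operators which reduces to
$\Delta^{k-2}$ for a flat metric. From this they obtained strongly invariant
versions of the non-critical GJMS operators and a direct formula for the
$Q$-curvature.

Their proof is a five-step algorithm. It expands the ambient form of
$\Box D\cdots Df$, reorders the operators in each term, and cancels the
curvature-free terms by comparison with a separate flat calculation. It then
converts the remaining terms, which contain mixed derivatives $\aN^t\aDe^u\aR$ of
the ambient curvature, into tractors. In even dimensions the transverse
derivatives in each term have to be counted through all these steps. A later
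algorithm of the same authors \cite{GP2} covers more general Laplacians on tractor
bundles. Related formulae are derived, again by comparing ambient operators, by
Blitz \cite[Section 4]{Bl} and, in CR geometry, by Case and Gover
\cite[Section 6]{CaGo}.

Here we define $E$ at the outset, by
\[
E=\aL^{k-2},\qquad (\aL V)_{AB}=\aDe V_{AB}+2\aR_A{}^C{}_B{}^DV_{CD}.
\]
Both $P_{2k}$ and $E$ are then obstructions to harmonic extension. On a Ricci-flat
manifold the Hessian of a harmonic function is annihilated by $\aL$, and this
gives \eqref{main} in a few lines (Proposition~\ref{hessian}). To find the tractor
formula we never expand $\aL^{k-2}$. We differentiate the second order equation
for the harmonic extension until the obstruction appears
(Proposition~\ref{formula}). The ambient curvature satisfies an equation of the
same form, with an error of the same order, so one induction handles the curvature
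and the extension together. The reordering, the flat cancellation and the mixed
derivatives do not arise. The term-by-term count is replaced by the fact that a
tensor vanishing to order $m$ still vanishes after fewer than $m$
differentiations.

Several of the ingredients are due to others. The obstruction argument of
Lemma~\ref{obstruction} is that of \cite{GJMS}. Matsumoto \cite{Ma} applied it to
the ambient Lichnerowicz Laplacian, in order to construct operators on trace-free
symmetric $2$-tensors. The commutation with the Hessian is classical \cite{Li}.
Adding curvature terms to the ambient Laplacian to improve its commutation
properties is an idea of Branson and Gover \cite{BG}, also used in \cite{GP2}.
Trading ambient derivatives for $D$-operators by means of \eqref{ambD}, harmonic
extension and the Bianchi identity comes from \cite{GP} and from \v{C}ap and Gover
\cite{CG}, and tractor formulae of the type in Proposition~\ref{formula} appear in
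\cite{GP2}. What we add is the identification of $E$ with $\aL^{k-2}$, which we
have not found in the literature, and the short route to its tractor formula.

We take as known the elementary tractor calculus recalled in
Section~\ref{tractors}, the existence of the ambient metric, and the
identification of its tangent bundle with the standard tractor bundle. The last
two are stated in Section~\ref{ambient}. No result of \cite{GP} or \cite{GP2} is
used. The main argument is in Section~\ref{lich}.

\section{Conformal structures and tractors}\label{tractors}

Let $(M,[g])$ be a conformal manifold of dimension $n\geq3$ and any signature. We
use abstract indices, with the conventions $\Delta=\nd^a\nd_a$ and
$[\nd_a,\nd_b]v^c=R_{ab}{}^c{}_dv^d$. The Schouten tensor is $\Rho_{ab}$ and its
trace is $\J$. We write $\ce[w]$ for the densities of weight $w$, $\ce_A$ for the
standard tractor bundle, and $\ce^\Phi[w]$ for an arbitrary tractor bundle of
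weight $w$. For the following facts see \cite{BEG,Goadv}.

The bundle $\ce_A$ has an invariant metric $h_{AB}$ and an invariant connection,
and there is an invariant nowhere zero section $X_A$ of $\ce_A[1]$. A metric $g$
in the conformal class determines a splitting $Y_A,Z_A{}^a,X_A$ with
\begin{equation}\label{split}
\begin{gathered}
h_{AB}=X_AY_B+Y_AX_B+Z_A{}^aZ_{Ba},\\
\nd_aX_A=Z_{Aa},\quad \nd_aZ_{Ab}=-\Rho_{ab}X_A-g_{ab}Y_A,\quad
\nd_aY_A=\Rho_{ab}Z_A{}^b .
\end{gathered}
\end{equation}
For $V\in\ce^\Phi[w]$ put $\Box V=\Delta V+w\J V$ and
\[
D_AV=(n+2w-2)(wY_AV+Z_A{}^a\nd_aV)-X_A\Box V .
\]
The operator $D_A$ lowers the weight by $1$. It is \emph{strongly invariant},
which means that it is conformally invariant on every tractor bundle. The same is
true of $\Box$ at the weight $1-n/2$, where $D_A=-X_A\Box$. By \eqref{split},
\begin{equation}\label{DX}
D^A(X_AV)=(n+2w+2)(n+w)V .
\end{equation}
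Let $\Omega_{abCE}$ be the curvature of the tractor connection, and put
$\Omega_{ABCE}=Z_A{}^aZ_B{}^b\Omega_{abCE}$. The $W$-tractor
\begin{equation}\label{Wdef}
W_{ABCE}=\tfrac{3}{n-2}\,D^P\big(X_{[P}\Omega_{AB]CE}\big)
\end{equation}
is conformally invariant, has weight $-2$, and vanishes if $[g]$ is conformally
flat.

\subsection{The theorem of Gover and Peterson}

Let $\ell\geq1$, with $2\ell<n$ if $n$ is even. Then
$\gamma_\ell=\prod_{i=2}^{\ell}(i-1)(n-2i)$ is not zero, and Eastwood's formula
(see \cite{Gosrni})
\[
\Box_{2\ell}=\gamma_\ell^{-1}D^{A_1}\cdots D^{A_{\ell-1}}\,\Box\,
D_{A_{\ell-1}}\cdots D_{A_1}
\]
defines an invariant operator on $\ce^\Phi[\ell-n/2]$. We let $\Box_0$ be the
identity.

\begin{theorem}[{\cite[Theorem 2.5]{GP}}]\label{thm}
Let $k\geq2$ be an integer, with $k\leq n/2$ if $n$ is even.

(i) There is a conformally invariant differential operator
\[
E_{CD}{}^{AB}:\ce_{AB}[k-2-n/2]\to\ce_{CD}[2-k-n/2],
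\]
given by a partial contraction polynomial in $\Box$, $D_A$, $W_{ABCD}$, $X_A$,
$h_{AB}$ and $h^{AB}$, such that \eqref{main} holds for all $f\in\ce[k-n/2]$.

(ii) For any tractor bundle $\ce^\Phi$, the same polynomial defines a conformally
invariant operator
$\ce^\Phi\otimes\ce_{AB}[k-2-n/2]\to\ce^\Phi\otimes\ce_{CD}[2-k-n/2]$.

(iii) If $[g]$ is conformally flat, these operators equal $\Box_{2k-4}$. In terms
of a flat metric in the conformal class they equal $\Delta^{k-2}$.
\end{theorem}

\begin{proof}
We use the operator $E$ defined in \eqref{Edef} below, which satisfies
\eqref{main} by Proposition~\ref{hessian}. For $k=2$ it is the identity and there
is nothing more to prove. Let $k\geq3$ and put $m=k-3$.
Proposition~\ref{formula} shows that
\begin{equation}\label{XE}
X_{A_1}\cdots X_{A_m}E=(-1)^m\,\Box D_{A_m}\cdots D_{A_1}+\Psi_{A_m\cdots A_1},
\end{equation}
where $\Psi$ is a partial contraction polynomial in $D$, $W$, $X$, $h$, $h^{-1}$
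with $W$ in every term. Apply $D^{A_1}\cdots D^{A_m}$. By \eqref{DX} the left side
becomes $(-1)^m\gamma_{k-2}E$, and so
\begin{equation}\label{Eform}
E=\Box_{2k-4}+(-1)^m\gamma_{k-2}^{-1}\,D^{A_1}\cdots D^{A_m}\Psi_{A_m\cdots A_1}.
\end{equation}
The right side is built from invariant tractor fields and strongly invariant
operators, since $\Box$ occurs only at the weight $1-n/2$. This proves (i) and
(ii).

If $[g]$ is conformally flat then $W=0$, and \eqref{Eform} reduces to
$\Box_{2k-4}$. For a flat metric, $E=\Delta^{k-2}$ by Lemma~\ref{flat}. This
extends to the operators in (ii), because $D$, $\Box$ and $\Delta$ act
componentwise in a local parallel frame of $\ce^\Phi$.
\end{proof}

\noindent{\bf Remark.} Applying \eqref{XE} to $D_BD_Cf$ and using \eqref{main}
gives
\[
X_{A_1}\cdots X_{A_{k-1}}P_{2k}f=(-1)^{k-1}\Box D_{A_{k-1}}\cdots D_{A_1}f+\Psi DDf .
\]
The coefficients of $\Psi$ are rational in $n$, so we also recover
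\cite[Proposition 4.5]{GP}. For $k=2$ this holds with $\Psi=0$, since then
$D_AD_Bf=-X_A\Box D_Bf$.

\section{The ambient metric}\label{ambient}

Fix $g$ in the conformal class. The point $(t,x,0)$ of
$\mathbb R_+\times M\times\mathbb R$ represents the metric $t^2g_x$. Thus, in
coordinates $(t,x,\rho)$, the hypersurface $\cq=\{\rho=0\}$ is the bundle of
metrics of $[g]$. Fefferman and Graham \cite[Chapters 2 and 3]{FG} prove that
there is a smooth family of metrics $g_\rho$, with $g_0=g$, such that the Ricci
curvature of
\begin{equation}\label{normal}
h=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho
\end{equation}
is $O(\rho^\infty)$ for odd $n$ and $O(\rho^{n/2-1})$ for even $n$. We write
$\aN$, $\aDe$, $\aR$ and $\aRic$ for the connection, Laplacian, curvature and
Ricci curvature of $h$.

Put $X=t\partial_t$ and $Q=h(X,X)=2\rho t^2$. Then $\mathcal L_Xh=2h$ and
$\aN_AQ=2X_A$. It follows that
\[
\aN_AX_B=h_{AB},\qquad X^A\aR_{ABCD}=0 .
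\]
An ambient tensor $T$ has \emph{weight} $w$ if $X^A\aN_AT=wT$. The weights of $h$,
$X$, $Q$, $\aR$ are $0$, $1$, $2$, $-2$, and $\aN$ lowers weight by $1$.
Extensions off $\cq$ are always taken to preserve the weight.

We write $S*T$ for a linear combination, with universal constant coefficients, of
partial contractions of $S\otimes T$. Indices may be permuted. For any metric, the
Ricci and Bianchi identities give the standard formulae
\begin{align}
[\aDe,\aN_A]T_{B_1\cdots B_r}
 &=-2\sum_{i=1}^r\aR_A{}^P{}_{B_i}{}^S\,\aN_PT_{B_1\cdots S\cdots B_r}
   +\aRic*\aN T+\aN\aRic*T,\label{comm}\\
\aDe\aR&=\aR*\aR+(\text{terms linear in }\aN^2\aRic).\label{bianchi}
\end{align}
If $T$ is a function, only the term $\aRic*\aN T$ is present on the right of
\eqref{comm}.

\subsection{Tractors as ambient tensors}

We use the following identification, proved in \cite[Section 2]{CG}. Ambient
tensors of weight $w$ along $\cq$ are the same as tractor fields of weight $w$ on
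$M$. The ambient $h$ and $X$ become the tractors with those names. The restriction
of $\aN$ to the slice $\{t=1,\ \rho=0\}$ is the coupled tractor connection $\nd$
of $g$. The next two lemmas are also known \cite{CG,GP}, and we include their
proofs for completeness.

\begin{lemma}\label{Dlemma}
If $V$ is an ambient tensor of weight $w$, then along $\cq$
\begin{equation}\label{ambD}
D_AV=(n+2w-2)\aN_AV-X_A\aDe V .
\end{equation}
If $w=1-n/2$, then $\Box V=\aDe V$ along $\cq$.
\end{lemma}

\begin{proof}
Comparing $\nd_aX^A=Z^A{}_a$ with $\aN X=h$ shows that $Z^A{}_a\aN_A=\nd_a$. Put
$V'=Y^A\aN_AV$. By \eqref{split},
\[
\aN_AV=wY_AV+Z_A{}^a\nd_aV+X_AV' .
\]
Contracting $X$ into either index of $\aN_A\aN_BV$ gives $(w-1)\aN V$. Also
$\nd^aZ^B{}_a=-\J X^B-nY^B$. Hence
\[
\aDe V=2(w-1)V'+Z^B{}_a\nd^a(\aN_BV)=(n+2w-2)V'+\Box V .
\]
Both claims follow from these two displays.
\end{proof}

\begin{lemma}\label{Wlemma}
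If $n\neq4$, then $W=(n-4)\aR$ along $\cq$.
\end{lemma}

\begin{proof}
We suppress the last two indices of $\aR$, $\Omega$ and $W$. Since the tractor
connection is a restriction of $\aN$, we have
$\Omega_{ab}=Z^A{}_aZ^B{}_b\aR_{AB}$. As $X^A\aR_{AB}=0$, it follows that
$3X_{[P}\Omega_{AB]}$ is the restriction to $\cq$ of the weight $-1$ tensor
\[
S_{PAB}=X_P\aR_{AB}+X_A\aR_{BP}+X_B\aR_{PA}.
\]
For $n\neq4$ the tensor $\aN\aRic$ vanishes along $\cq$, and hence so does
$\aN^P\aR_{PA}$. Thus along $\cq$ we have $\aN^PS_{PAB}=(n-2)\aR_{AB}$ and
\[
X^P\aDe S_{PAB}=\aDe(Q\aR_{AB})-2\aN^PS_{PAB}=0 .
\]
Now \eqref{ambD} gives $D^PS_{PAB}=(n-4)(n-2)\aR_{AB}$, and the claim follows from
\eqref{Wdef}.
\end{proof}

\section{Powers of the Lichnerowicz Laplacian}\label{lich}

Fix $k$ as in Theorem~\ref{thm}. Whatever the parity of $n$, we have
\begin{equation}\label{ricci}
\aRic=O(Q^{k-1}).
\end{equation}
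Let $\aL=\aDe$ on functions, and on $2$-tensors let
\[
(\aL V)_{AB}=\aDe V_{AB}+2\aR_A{}^C{}_B{}^DV_{CD}.
\]
Up to sign, this is the Lichnerowicz Laplacian with its Ricci terms omitted. Put
$a_j=2^jj!$.

\begin{lemma}[cf.\ \cite{GJMS,Ma}]\label{obstruction}
Let $\ell\geq1$, and let $V$ be a function or a $2$-tensor of weight $\ell-n/2$
along $\cq$. Then $\aL^\ell V|_\cq$ does not depend on how $V$ is extended. There
is an extension for which $\aL V=Q^{\ell-1}\psi$ with $\psi$ smooth. For any such
extension,
\[
\aL^\ell V=(-1)^{\ell-1}a_{\ell-1}^2\,\psi\quad\text{along }\cq .
\]
\end{lemma}

\begin{proof}
If $U$ has weight $w$, then $\aN Q=2X$ and $\aN X=h$ give
\begin{equation}\label{LQ}
\aL(Q^jU)=2j(n+2w+2j)\,Q^{j-1}U+Q^j\aL U .
\end{equation}
Iterating the case $j=1$, we find
\[
\aL^\ell(QU)=2\ell(n+2w+4-2\ell)\aL^{\ell-1}U+Q\aL^\ell U .
\]
The constant vanishes when $QU$ has weight $\ell-n/2$, which proves the first
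claim.

When $Q^jU$ has weight $\ell-n/2$, the constant in \eqref{LQ} is $4j(\ell-j)$. So,
for $j=1,\dots,\ell-1$ in turn, we can improve $\aL V=O(Q^{j-1})$ to
$\aL V=O(Q^j)$ by adding a term $Q^jU$ to $V$.

Finally, $\psi$ has weight $-\ell-n/2$, and for this weight the constant in
\eqref{LQ} is $-4j(\ell-j)$. Its product over $1\leq j\leq\ell-1$ is
$(-1)^{\ell-1}a_{\ell-1}^2$.
\end{proof}

The GJMS operator is by definition $P_{2k}f=\aDe^kf|_\cq$ for $f\in\ce[k-n/2]$. In
the same way we define
\begin{equation}\label{Edef}
EV=\aL^{k-2}V|_\cq\qquad\text{for }V\in\ce_{AB}[k-2-n/2].
\end{equation}

\begin{proposition}\label{hessian}
The operator $E$ satisfies \eqref{main}.
\end{proposition}

\begin{proof}
Extend $f$ so that $\aDe f=Q^{k-1}\psi$. Then
$P_{2k}f=(-1)^{k-1}a_{k-1}^2\psi|_\cq$. By \eqref{comm} and \eqref{ricci},
\begin{equation}\label{grad}
\aDe\aN_Bf=2(k-1)Q^{k-2}X_B\psi+O(Q^{k-1}).
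\end{equation}
Along $\cq$, formula \eqref{ambD} gives $D_Bf=2(k-1)\aN_Bf$, and then
\[
D_AD_Bf=b\,\aN_A\aN_Bf-2(k-1)X_A\aDe\aN_Bf,\qquad b=4(k-1)(k-2).
\]
For $k=2$ this equals $-4X_AX_B\psi=X_AX_BP_4f$, as required.

For $k\geq3$ it equals $b\,\aN_A\aN_Bf$. Applying \eqref{comm} to $\aN_Bf$, and
using \eqref{ricci} and \eqref{grad}, we obtain
\[
(\aL\aN\aN f)_{AB}=\aN_A\aDe\aN_Bf+O(Q^{k-2})
=Q^{k-3}\big(b\,X_AX_B\psi+O(Q)\big).
\]
So the Hessian is already an extension of the kind in Lemma~\ref{obstruction},
with $\ell=k-2$. Since $a_{k-3}b=a_{k-1}$, that lemma gives
\[
(E\,DDf)_{AB}=(-1)^{k-3}a_{k-3}^2b^2\,X_AX_B\psi=X_AX_BP_{2k}f. \qedhere
\]
\end{proof}

We turn to the tractor formula for $E$. Assume $k\geq3$, so that $n\neq4$, and put
$m=k-3$. Let $V$ be any section of $\ce_{AB}[m+1-n/2]$, extended so that
$\aL V=Q^m\psi_V$. By \eqref{bianchi} and \eqref{ricci}, both $T=V$ and $T=\aR$
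satisfy an equation
\[
\aDe T=Q^m\psi_T+\aR*T
\]
with $\psi_T$ smooth. The right side of \eqref{comm} has the form
$\aR*\aN T+\aN\aR*T$. Differentiating $j$ times therefore gives
\begin{equation}\label{key}
\aDe\aN^jT=\aN^j(Q^m\psi_T)+\sum_{p+q=j}\aN^p\aR*\aN^qT .
\end{equation}
Along $\cq$, the first term on the right is zero if $j<m$. If $j=m$ it is
$a_mX^m\psi_T$, where $X^m$ denotes the tensor power.

Let $\cC_j(T)$ consist of the restrictions to $\cq$ of linear combinations of
partial contractions of products
\begin{equation}\label{terms}
X\cdots X\;h\cdots h\;(\aN^{p_1}\aR)\cdots(\aN^{p_d}\aR)\,(\aN^qT),
\qquad d\geq1,\quad p_1,\dots,p_d,q\leq j .
\end{equation}
The terms of a combination are to have a common weight, and $\cC_{-1}(T)=0$. The
next lemma says that the passage from the derivatives $\aN^jT$ to the tractors
$D^jT$ is triangular and invertible.

\begin{lemma}\label{triangular}
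Let $T$ be $\aR$ or $V$, let $w$ be its weight, and let $0\leq j\leq m$.

(a) $D$ maps $\cC_{j-1}(T)$ into $\cC_j(T)$. So does $\Box$, on elements of weight
$1-n/2$.

(b) $D^jT-c_j\aN^jT|_\cq\in\cC_{j-1}(T)$, where
$c_j=\prod_{i=1}^j(n+2w-2i)\neq0$.

(c) Every element of $\cC_j(T)$ is a linear combination of partial contractions of
products \eqref{terms} in which each $\aN$ is replaced by $D$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{Dlemma} it suffices to apply $\aN$ and $\aDe$ to a product
\eqref{terms} whose exponents are at most $j-1$. Use the Leibniz rule, with
$\aN X=h$ and $\aDe X=0$. In each resulting term, either no factor is
differentiated more than once, or $\aDe$ falls on a single factor $\aN^p\aR$ or
$\aN^qT$. In the first case the exponents are at most $j$. In the second case
substitute \eqref{key}, whose first term vanishes along $\cq$ because $j-1<m$.

(b) The case $j=0$ is trivial. For $j<m$, \eqref{ambD} and \eqref{key} give
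\[
D\aN^jT-(n+2w-2j-2)\aN^{j+1}T=-X\aDe\aN^jT\in\cC_j(T)
\]
along $\cq$. Together with (a), this is the inductive step. For $T=V$ the factors
of $c_j$ are $2(m+1-i)>0$. For $T=\aR$ they are $n-4-2i$. These are odd if $n$ is
odd, and are at least $n-2k+2>0$ if $n$ is even.

(c) Use induction on $j$, for both choices of $T$ at once. By (b), each factor
$\aN^qT$ with $q\leq j$ is the sum of $c_q^{-1}D^qT$ and an element of
$\cC_{j-1}(T)$, to which the inductive hypothesis applies. The same holds for the
factors $\aN^p\aR$. Substitute these expressions in \eqref{terms}.
\end{proof}

\begin{proposition}\label{formula}
Formula \eqref{XE} holds, where $\Psi V$ is a linear combination of partial
contractions of products
\[
X\cdots X\;h\cdots h\;(D^{p_1}W)\cdots(D^{p_d}W)\,(D^qV),
\qquad d\geq1,\quad p_1,\dots,p_d,q\leq m .
\]
The coefficients depend only on $k$ and $n$, and are rational in $n$. In
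particular, $E$ does not depend on the choice of ambient metric.
\end{proposition}

\begin{proof}
For $T=V$ we have $c_m=a_m$, and $D^mV$ has weight $1-n/2$. Along $\cq$, and
modulo $\cC_m(V)$,
\[
\Box D^mV\;\equiv\;a_m\,\aDe\aN^mV\;\equiv\;a_m^2\,X^m\psi_V\;=\;(-1)^mX^mEV .
\]
The first step uses Lemma~\ref{triangular}(a),(b) and Lemma~\ref{Dlemma}. The
second is \eqref{key}, and the third is Lemma~\ref{obstruction}. Now apply
Lemma~\ref{triangular}(c) to the remainder, and replace $\aR$ by $W/(n-4)$ using
Lemma~\ref{Wlemma}. The coefficients are generated by the universal constants in
\eqref{key}, the weights, $n$, and the inverses of $n-4$ and of the $c_j$. They
therefore have the stated form.
\end{proof}

The last ingredient of Theorem~\ref{thm} is the value of $E$ for a flat metric.

\begin{lemma}\label{flat}
If $g$ is flat, then $E=\Delta^{k-2}$ in the scale $g$.
\end{lemma}

\begin{proof}
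Take $g_\rho=g$ in \eqref{normal}, and let $x^i$ be local flat coordinates. In the
coordinates $y^0=t$, $y^i=tx^i$, $y^\infty=t(\rho-\frac12g_{ij}x^ix^j)$ we have
$h=2\,dy^0dy^\infty+g_{ij}\,dy^idy^j$. So $h$ is a flat ambient metric,
$\aL=\aDe$, and the coordinate frame gives a parallel tractor frame. Extend each
component of $V$ in this frame as $t^w\phi(x)$. This function does not depend on
$y^\infty$, so $\aDe(t^w\phi)=t^{w-2}\Delta\phi$. Now iterate.
\end{proof}

\subsection{Examples}

For $k=3$ we have $E=\aL$, and \eqref{main} reads
\[
X_AX_BP_6f=\Box D_AD_Bf+\tfrac{2}{n-4}W_A{}^C{}_B{}^ED_CD_Ef .
\]

For $k=4$, put $R=W/(n-4)$ and $U=\aDe\aR|_\cq$, which is quadratic in $R$ by
\eqref{bianchi}. For a $4$-tensor $S$ write
$(S\circ V)_{BC}=S_B{}^P{}_C{}^FV_{PF}$. Lemma~\ref{triangular}(b) becomes
\[
D_AV=2\aN_AV+2X_A\,R\circ V,\qquad D_AR=(n-6)\aN_A\aR-X_AU .
\]
Applying $\Box$ to the first identity, as in the proof of
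Proposition~\ref{formula}, gives
\begin{align*}
X_A(EV)_{BC}={}&-\Box D_AV_{BC}-2R_A{}^P{}_B{}^FD_PV_{FC}
 -2R_A{}^P{}_C{}^FD_PV_{BF}\\
&+X_A\Big(\tfrac{2}{n-6}(D^PR)\circ D_PV-\tfrac{4}{n-6}\,U\circ V
 +4R\circ(R\circ V)\Big)_{BC}.
\end{align*}
With $V_{BC}=D_BD_Cf$ this agrees with the first formula for $P_8$ in
\cite[Section 4.1]{GP}, once the contractions $X^PD_P$ appearing there are
evaluated.

\subsection{Formal self-adjointness}

In the remarks after their theorem, Gover and Peterson suggest that $E$ should be
formally self-adjoint. For the choice \eqref{Edef} this follows from Green's
identity, in the manner of the argument for $P_{2k}$ in \cite{GZ}. It is not
needed for Theorem~\ref{thm}.

\begin{proposition}
The operator \eqref{Edef} is formally self-adjoint.
\end{proposition}

\begin{proof}
We may assume $k\geq3$. Let $V$ and $V'$ be sections of $\ce_{AB}[m+1-n/2]$ with
compact support. Extend them as in Lemma~\ref{obstruction}, keeping their supports
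over a compact subset of $M$, so that $\aL V=Q^m\psi$ and $\aL V'=Q^m\psi'$. Write
a dot for complete contraction, and put $J_A=V'\cdot\aN_AV-V\cdot\aN_AV'$. The
curvature term in $\aL$ is symmetric, so
\[
\aN^AJ_A=Q^m(V'\cdot\psi-V\cdot\psi').
\]
The field $J$ has weight $2m+1-n$, and $J^A\aN_AQ=2X^AJ_A=0$. Hence
\[
J=t^{2m-n}\big(\alpha\,(t\partial_t-2\rho\,\partial_\rho)+\xi^i\partial_i\big),
\]
where $\alpha$ and $\xi^i$ do not depend on $t$. The ambient volume density is
$t^{n+1}dt\,d\rho\,dv_{g_\rho}$. Put $A(\rho)=\int_M\alpha\,dv_{g_\rho}$, and
integrate the divergence over $M$ at $t=1$ and fixed small $\rho$. This gives
\[
2mA-2\rho\,\frac{dA}{d\rho}
=(2\rho)^m\int_M(V'\cdot\psi-V\cdot\psi')\,dv_{g_\rho}.
\]
The Taylor series of the left side has no $\rho^m$ term, so the integral vanishes
at $\rho=0$. By Lemma~\ref{obstruction} this says that
$\int_MV'\cdot EV=\int_MV\cdot EV'$.
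\end{proof}

\end{document}
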